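# Exact results for the visibility of one-dimensional Bose-Fermi mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultracold mixtures show how a Fermi sea changes the phase coherence of a superfluid. In the one-dimensional Bose-Fermi Hubbard model, simulations have tied a loss of bosonic visibility to the formation of Mott plateaus, while bosonization of the uniform gas predicts a gain. We show that strongly repulsive bosons lose coherence without any Mott domain. For hard-core bosons and equal hoppings we derive an exact identity for the decay exponent $\eta$ of the bosonic density matrix, whose value without fermions is $1/2$. We prove that $1/2<\eta<1$ throughout the two-component liquid, for either sign and any strength of the boson-fermion interaction. For unequal hoppings we find $\eta$ in closed form at weak coupling, on both sides of any integer filling, and locate the boundary between gain and loss. Finally, we discuss finite boson repulsion and trapped clouds.

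---

Atoms in optical lattices make the phase coherence of a correlated quantum fluid directly observable. After release, a superfluid produces sharp interference peaks and a Mott insulator does not [1]. The contrast of this pattern, the visibility, is now a standard measure of coherence [2]. In one dimension it is governed by the exponent $\eta$ with which the one-body density matrix decays. For hard-core bosons $\eta=1/2$ at every noninteger filling [3].

Adding fermionic $^{40}$K to bosonic $^{87}$Rb lowers the bosonic visibility ${\cal V}_b$ in three-dimensional lattices [4], for both signs of the interspecies interaction [5]. Proposed causes include higher bands [6] and heating [7]. Within one band at zero temperature, two effects compete. Screening by the fermions favors superfluidity, while an orthogonality catastrophe opposes it, as Refael and Demler showed in mean-field theory [8]. In one dimension, Pollet *et al.* found mostly an increase of ${\cal V}_b$ [9]. Varney, Rousseau, and Scalettar [10] then obtained both signs in quantum Monte Carlo simulations of 80 trapped sites: ${\cal V}_b$ rises when the fermions melt a Mott plateau and falls when they create one. They suggested that the increase may be the more common outcome.

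Analytical work on the uniform gas has pointed the same way. The mixture is generically a two-component Luttinger liquid [11]. Orignac, Tsuchiizu, and Suzumura [12] showed that a Gaussian density-density coupling always lowers $\eta$, whereas a current-current coupling can raise it. They predicted a minimum of coherence at vanishing interspecies interaction. Enhancement has also been reported numerically [13]. Exponents have been evaluated for the integrable continuum mixture [14], but there the two interactions must be equal. Closest to our setting is the mapping of the hard-core lattice mixture onto the Hubbard model [15]. Chen, Cao, and Gu used it to compute stiffnesses, and saw the momentum peak broaden on 14 sites at double half filling.

In this paper we determine the sign of the effect in long chains. We first fix the model and state the two published results on which the calculation rests. We then prove that, for equal hoppings, fermions reduce the coherence of hard-core bosons at every density and coupling. Next we find the weak-coupling criterion for arbitrary hoppings, which identifies the term missing from the Gaussian treatment. We close with finite boson repulsion and the trap.

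The Hamiltonian is that of Ref. [10],

$$
\begin{aligned}
H={}&-\sum_j\big(t_b\,b_j^\dagger b_{j+1}+t_f\,c_j^\dagger c_{j+1}+{\rm h.c.}\big)+W\sum_j j^2\big(\hat n_b^{(j)}+\hat n_f^{(j)}\big)\\
&+\frac{U_{bb}}2\sum_j \hat n_b^{(j)}\big(\hat n_b^{(j)}-1\big)+U\sum_j \hat n_b^{(j)}\hat n_f^{(j)} .
\end{aligned}\tag{1}
$$

Here $b_j$ annihilates a boson, $c_j$ annihilates a spin-polarized fermion, and $U\equiv U_{bf}$. Until stated otherwise we take $W=0$ and $U_{bb}\to\infty$. We study the ground state of a ring with $L$ even, $N_f$ odd, and fillings

$$n_b=m+\nu,\qquad m=0,1,2,\dots,\qquad 0<\nu<1,\qquad 0<n_f<1 .$$

Each site then holds $m$ or $m+1$ bosons. The excess particles are hard-core bosons of density $\nu$ and hopping

$$t=(m+1)\,t_b .$$

The observables are

$$
S(k)=\frac1L\sum_{j,l}e^{ik(j-l)}\langle b_j^\dagger b_l\rangle,\qquad
{\cal V}_b=\frac{S_{\max}-S_{\min}}{S_{\max}+S_{\min}} .\tag{2}
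$$

By the Perron-Frobenius theorem the ground state is positive in the occupation basis, so $S_{\max}=S(0)$. If $\langle b_r^\dagger b_0\rangle$ decays as $r^{-\eta}$ with $\eta<1$, then $S_{\max}=L^{1-\eta+o(1)}$.

The background $S_{\min}$ is at most the mean value $n_b$. For a lower bound, write $S(k)=m(1-\nu)+(m+1)S_{\rm hc}(k)$, where $S_{\rm hc}$ refers to the excess particles. The corresponding hole distribution $S_{\rm hc}(k)+1-2\nu$ is nonnegative, so

$$S_{\min}\ge m(1-\nu)+(m+1)\max(0,2\nu-1).$$

This is positive for every $n_b>1/2$. At these fillings,

$$1-{\cal V}_b=L^{\eta-1+o(1)} .\tag{3}$$

Thus the fermions reduce the visibility of a long chain if $\eta>1/2$ and enhance it if $\eta<1/2$. For $n_b\le1/2$ our statements about $\eta$ and $S_{\max}$ are unchanged. Equation (3) then needs the background to stay nonzero as $L\to\infty$, which we do not prove.

Our first input is Luttinger-liquid theory in the form given in Ref. [12]. Let ${\cal E}$ be the energy per site and $\varphi_b,\varphi_f$ be Peierls phases per bond. Define

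$$
A_{\alpha\beta}=\pi\frac{\partial^2{\cal E}}{\partial\varphi_\alpha\partial\varphi_\beta},\qquad
C_{\alpha\beta}=\frac1\pi\frac{\partial^2{\cal E}}{\partial n_\alpha\partial n_\beta},
$$

and let $u_\pm^2$ be the eigenvalues of $AC$. Then $\eta=X_{bb}/2$, where $X$ is the positive matrix given by

$$XAX=C,\qquad X=\frac{C+u_+u_-A^{-1}}{u_++u_-}.\tag{4}$$

The second input is the conformal spectrum of the repulsive Hubbard chain [16,17]. For $0<n_\downarrow<n_\uparrow$ and $n_\uparrow+n_\downarrow<1$, it is determined by two intervals $I_c=[-q_c,q_c]$ and $I_s=[-q_s,q_s]$, with $0<q_c,q_s<\infty$. Here $q_c=(4t/U)\sin Q$, where $Q$ is the Fermi point of the charge momenta, and $q_s$ is the Fermi point of the spin rapidities in units of $U/4t$. With $*$ denoting convolution, set

$$
a(x)=\frac1{\pi(1+x^2)},\qquad
T=\begin{pmatrix}0&-a\\-a&a*a\end{pmatrix}.
$$

For $\alpha=c,s$, let $\xi^\alpha=(\xi^\alpha_c,\xi^\alpha_s)$ be the pair of even functions, supported on $I_c$ and $I_s$, that solves

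$$\xi^\alpha_\beta+(T*\xi^\alpha)_\beta=\delta_{\alpha\beta}\quad\text{on }I_\beta .\tag{5}$$

The dressed charge matrix is $Z_{\alpha\beta}=\xi^\alpha_\beta(q_\beta)$. The lowest operator that changes $(N_\uparrow+N_\downarrow,\,N_\downarrow)$ by a vector $d$ and carries no current has the correlation exponent

$$\eta=\tfrac12\,|Z^{-1}d|^2 .\tag{6}$$

We can now state the main result. We call $\nu+n_f=1$ for $U>0$, and $\nu=n_f$ for $U<0$, the *locking line*.

**Result 1.** *Let $t_f=t$ and $U\neq0$. At all fillings off the locking line,*

$$\tfrac12<\eta<1,\tag{7}$$

*and neither bound can be improved. On the locking line $S_{\max}$ stays bounded as $L\to\infty$. In both cases the fermions lower $S_{\max}$ by a power of $L$. For $n_b>1/2$ they lower ${\cal V}_b$ on every sufficiently long ring.*

We begin by reducing the parameter range. A particle-hole transformation of either species reverses the sign of $U$ and leaves $\langle b_j^\dagger b_l\rangle$, $j\ne l$, unchanged. We may therefore assume $U>0$ and $\nu+n_f\le1$, with equality on the locking line.

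A Jordan-Wigner transformation then gives the Hubbard chain [15]. Its string makes the boundary condition of the former bosons alternate with their number. This cancels the half-integer current quantum number that accompanies the addition of an electron, so $b^\dagger$ adds one particle and no current. For $\nu\neq n_f$ and $\nu+n_f<1$, Eq. (6) applies with

$$d=(1,\sigma),\qquad \sigma=\begin{cases}0,&\nu>n_f,\\ 1,&\nu<n_f.\end{cases}$$

Rather than solve Eq. (5), we introduce two odd functions $w$ and $g$, defined for $x>0$ by

$$
w(x)=\begin{cases}0,&x<q_c,\\ 1-(a*g)(x),&x>q_c,\end{cases}
\qquad
g(x)=\begin{cases}(a*w)(x),&x<q_s,\\ \sigma,&x>q_s.\end{cases}\tag{8}
$$

On an odd function $h$ the convolution acts as

$$(a*h)(x)=\int_0^\infty\big[a(x-y)-a(x+y)\big]h(y)\,dy .\tag{9}$$

For $x,y>0$ this kernel is positive, and its integral over $y$ is $(2/\pi)\arctan x<1$. The map $w\mapsto g\mapsto w$ therefore preserves the bounds $0\le w,g\le1$ on the positive axis. It also contracts the supremum norm by the factor $(2/\pi)\arctan q_s$. Hence Eq. (8) has a unique solution within these bounds. The same kernel estimate gives $w>0$ for $x>q_c$, and then $g>0$ for $0<x<q_s$.

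It follows that the jumps

$$J_c=1-(a*g)(q_c),\qquad J_s=\sigma-(a*w)(q_s)$$

satisfy

$$0<J_c<1,\qquad |J_s|<1 .\tag{10}$$

We next show that $J=Z^{-1}d$. This is the known relation between phase shifts and dressed charges [18], which we verify in our notation. Consider the odd pair $\Phi=(w+a*g,\;g)$. Its component $\Phi_\beta$ equals $d_\beta\,{\rm sgn}\,x$ outside $I_\beta$ and jumps by $J_\beta$ at $\pm q_\beta$. Moreover,

$$\Phi+T*\Phi=(w,\;g-a*w),$$

and each component of the right side vanishes inside its interval.

The derivative $\rho=\Phi'$ is thus a measure of total weight $2d$. It consists of atoms $J_\beta$ at $\pm q_\beta$ and a smooth part $\rho^0$ on the intervals, where $\rho^0+T*\rho=0$. Let $\tilde\xi^\alpha_\beta=\delta_{\alpha\beta}-(T*\xi^\alpha)_\beta$ be the continuous extension of $\xi^\alpha_\beta$. Since $T$ is even and symmetric,

$$
2(ZJ)_\alpha+\int\xi^\alpha\!\cdot\rho^0
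=\int\tilde\xi^\alpha\!\cdot\rho
=2d_\alpha-\int\xi^\alpha\!\cdot(T*\rho)
=2d_\alpha+\int\xi^\alpha\!\cdot\rho^0 .
$$

So $ZJ=d$ and $\eta=(J_c^2+J_s^2)/2$. Equation (10) now gives $\eta<1$.

The lower bound requires an identity for $J_c^2+J_s^2$. As $x\to\infty$, both $g$ and $a*g$ tend to $\sigma$, while $w$ and $a*w$ tend to $1-\sigma$. For $x>q_c$ we have $(w^2)'=-2w\,(a*g)'$, and integration gives

$$J_c^2=(1-\sigma)^2+2\int_0^\infty w\,(a*g)'\,dx .\tag{11}$$

Put $h=a*w$. Then $h(0)=0$, and Eq. (8) gives

$$\int_0^\infty g\,h'\,dx=\tfrac12h(q_s)^2+\sigma\big[1-\sigma-h(q_s)\big].$$

Because $\sigma(1-\sigma)=0$, this is

$$J_s^2=\sigma^2+2\int_0^\infty g\,(a*w)'\,dx .\tag{12}$$

Add Eqs. (11) and (12), insert the derivative of Eq. (9), and cut off the outer integral at $x=R$:

$$
J_c^2+J_s^2=1+2\lim_{R\to\infty}\int_0^R\!dx\int_0^\infty\!dy\,\big[w(x)g(y)+g(x)w(y)\big]\big[a'(x-y)-a'(x+y)\big].
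$$

Since $a'$ is odd, the $a'(x-y)$ term cancels on the square $[0,R]^2$. What remains of it comes from $x<R<y$. This remainder tends to zero by dominated convergence, because one of $w,g$ vanishes at infinity and $\int_0^\infty u|a'(u)|\,du<\infty$. The $a'(x+y)$ term converges absolutely. We obtain

$$
\boxed{\;\eta=\frac12+\frac4\pi\int_0^\infty\!\!\int_0^\infty\frac{(x+y)\,w(x)\,g(y)}{[1+(x+y)^2]^2}\,dx\,dy\;}\tag{13}
$$

The integrand is nonnegative, and it is strictly positive for $x>q_c$ and $0<y<q_s$. Therefore $\eta>1/2$.

Two special cases remain. For $\nu=n_f<1/2$ the dressed charge has the known form $Z_{cc}=2Z_{sc}=\xi$, $Z_{cs}=0$, $Z_{ss}=1/\sqrt2$, with $1<\xi<\sqrt2$ [17]. Then $\eta=1/4+1/(2\xi^2)$ lies between $1/2$ and $3/4$.

On the locking line the Hubbard chain is half filled and has a charge gap $\Delta>0$ [16]. Let $b_k$ be a Fourier mode of the hard-core bosons, and put $\mu$ in the middle of the gap. The spectral representation gives

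$$\tfrac12\Delta\,S_{\rm hc}(k)\le\big\langle[b_k^\dagger,[H-\mu N_b,b_k]]\big\rangle .$$

The right side is a spatial average of bounded local terms, so $S_{\max}$ is bounded.

To see that Eq. (7) is sharp, let $\nu\to0$ or $1$ at fixed $n_f$. After the reduction this means $\sigma=1$, $q_s\to0$, and $\sin Q\to\sin\pi n_f$. Then $g\to{\rm sgn}\,x$, $J_s\to1$, and $J_c\to(2/\pi)\,{\rm arccot}\,q_c$, so

$$\eta\to\frac12+\frac2{\pi^2}\arctan^2\frac{|U|}{4t\sin\pi n_f}.\tag{14}$$

This takes every value between $1/2$ and $1$, which completes the proof.

The change in exponent can be large. At the coupling $U=-5t$ used in Ref. [10], Eq. (14) gives $\eta>0.66$ for hard-core bosons just below unit filling, at any $n_f$. The central peak then grows more slowly than $L^{0.34}$, compared with $L^{1/2}$ without fermions. At $U=\infty$ exactly, the ground state is degenerate and one can choose a state with $\eta=1/2$ [19]. That state is not the limit of the ground states considered here.

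We now allow unequal hoppings. This is needed even for $t_b=t_f$, since above unit filling the bosons hop with $t=2t_b$. Define

$$s_b=\sin\pi\nu,\qquad s_f=\sin\pi n_f,\qquad z=s_f/s_b,\qquad z_<=\min(z,1/z).$$

**Result 2.** *For any $t,t_f>0$ and $z\ne1$,*

$$
\eta=\frac12+\frac{U^2}{16\pi^2\,t\,t_f\,s_b^2}\left[{\rm artanh}\,z_<-\frac{z}{(z+t/t_f)^2}\right]+O(U^3).\tag{15}
$$

*The correction is negative, so that coherence is enhanced, if and only if $t_f>t$ and $z<z_*$. Here $z_*$ is the unique root in $(0,1)$ of*

$$\frac{{\rm artanh}\,z_*}{z_*}=\frac1{(z_*+t/t_f)^2}.\tag{16}$$

At $U=0$ both species map to free fermions. Their dispersions are $\epsilon_b(p)=-2t\cos p$ and $\epsilon_f(k)=-2t_f\cos k$, and their velocities are $v_b=2ts_b$ and $v_f=2t_fs_f$. Thus $A=C={\rm diag}(v_b,v_f)$ and $X=1$.

The first-order energy $Un_bn_f$ changes only $C_{bf}$, to $U/\pi$. The off-diagonal element of $XAX=C$ then gives $X_{bf}=U/[\pi(v_b+v_f)]+O(U^2)$. The $bb$ element gives

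$$X_{bb}=1+\frac{C_{bb}-A_{bb}}{2v_b}-\frac{U^2v_f}{2\pi^2v_b(v_b+v_f)^2}+O(U^3).\tag{17}$$

The explicit $U^2$ term is the enhancement found in Ref. [12]. The Gaussian density-coupling model sets $C_{bb}-A_{bb}$ to zero. In the Hamiltonian (1), however, this difference is also of order $U^2$.

To compute it, let the bosonic Fermi sea be $[-p_-,p_+]$ with $p_\pm=\pi\nu\pm\varphi_b$. The definitions of $A$ and $C$ give

$$C_{bb}-A_{bb}=4\pi\,\frac{\partial^2{\cal E}}{\partial p_+\partial p_-}.$$

The mixed derivative vanishes at orders $U^0$ and $U^1$. With $\theta_f$ the occupation function of the fermions, the second-order energy is

$$
{\cal E}_2=-\frac{U^2}{4\pi^2}\int_{-p_-}^{p_+}\!dp\int_{p_+}^{2\pi-p_-}\!dp'\,F(p,p'),
$$

$$
F(p,p')=\int\frac{dk}{2\pi}\,\frac{\theta_f(k)\,[1-\theta_f(k+p-p')]}{\epsilon_b(p')-\epsilon_b(p)+\epsilon_f(k+p-p')-\epsilon_f(k)} .
$$

For $z\neq1$ and small $\varphi_b$, the denominator vanishes only at zero momentum transfer. There the range of $k$ shrinks at the same rate, so $F$ is bounded and continuous on the domain of integration. Differentiating the limits of integration at $\varphi_b=0$ gives

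$$C_{bb}-A_{bb}=\frac{U^2}{\pi}\big[F(\pi\nu,-\pi\nu)+F(-\pi\nu,\pi\nu)\big].\tag{18}$$

The bracket is the static susceptibility of the fermions at wave number $2\pi\nu$. The terms containing two factors of $\theta_f$ cancel by antisymmetry, and the bracket equals the principal value

$$
\frac1{4\pi t_fs_b}\,{\rm P}\!\!\int_{-\pi n_f}^{\pi n_f}\frac{dk}{\sin(k+\pi\nu)}
=\frac1{4\pi t_fs_b}\ln\left|\frac{s_b+s_f}{s_b-s_f}\right|
=\frac{{\rm artanh}\,z_<}{2\pi t_fs_b}.\tag{19}
$$

Equations (17)–(19) yield Eq. (15).

It remains to find the sign of the bracket in Eq. (15). For $z>1$ it is positive, because $z/(z+t/t_f)^2<1/z<{\rm artanh}(1/z)$. For $z<1$, the bracket divided by $z$ increases strictly from $1-(t_f/t)^2$ to $+\infty$. It therefore has one zero if $t_f>t$ and none otherwise. This establishes Result 2.

The two calculations can be checked against each other. Take $t_f=t$, $z<1$, and small $U$, so that $q_c\simeq4ts_b/|U|$ and $q_s\simeq zq_c$. Equation (8) then gives $w\simeq1$ for $x>q_c$, and $g(y)\simeq2y/[\pi(q_c^2-y^2)]$ for $y<q_s$. Equation (13) becomes

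$$
\eta-\frac12\simeq\frac4{\pi^2q_c^2}\int_0^z\frac{y\,dy}{(1-y)(1+y)^3}
=\frac1{\pi^2q_c^2}\left[{\rm artanh}\,z-\frac z{(1+z)^2}\right],
$$

in agreement with Eq. (15).

Physically, the fermions mediate an attraction whose long-wavelength part favors superfluidity. Its component at wave number $2\pi\nu$ instead favors a bosonic density wave. Such backscattering corrections are familiar from the Hubbard chain in a magnetic field [20]. Result 2 shows that at weak coupling they always dominate for $t_f\le t$, so the integrable point is exactly the threshold beyond which enhancement becomes possible. For the equal hoppings of Ref. [10], weakly coupled fermions reduce the coherence both below and above commensuration. Even for $t_f\gg t$, enhancement requires $z\,{\rm artanh}\,z<1$, that is, $z\lesssim0.83$.

Near commensuration the conclusion extends to finite $U_{bb}$, under one further standard assumption. Suppose that the pure chain and the mixture both have a bosonic Mott gap at $n_b=m$, and let $\delta=n_b-m\to0$ from either side. We assume that the doped particles or holes do not bind. They then form a dilute gas of free spinless fermions [21], with some mass $m^*$ and velocity $v=\pi|\delta|/m^*$.

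To leading order, $A_{bb}=v$ and $A_{bf}=O(\delta)$. The compressibility of the doped carriers at fixed fermionic chemical potential gives $C_{bb}-C_{bf}^2/C_{ff}=v$. Hence $\det A\simeq vA_{ff}$, $\det C\simeq vC_{ff}$, $u_+\to(A_{ff}C_{ff})^{1/2}$, and $u_-\simeq v$. Equation (4) yields

$$
\eta\to\frac12+\frac{\lambda^2}{2K_f},\qquad \lambda=\frac{C_{bf}}{C_{ff}},\qquad K_f=\sqrt{A_{ff}/C_{ff}} .\tag{20}
$$

The added term is the usual orthogonality exponent of a polaron [11,22], and it is absent in the pure chain. Since $\lambda=U/(\pi v_f)+O(U^2)$, weak coupling of either sign raises $\eta$ on both sides of the Mott lobe, for any hopping ratio. This effect occurs at fixed local density. It is separate from the mechanism of Ref. [10], which works by moving bosons within the trap.

We treat the trap itself in the local-density approximation, for $U_{bb}=\infty$ and $t_b=t_f$. Let $W\propto\ell^{-2}$ and $N_b,N_f\propto\ell$. Without fermions the peak weight $P=LS(0)$ grows as $\ell^{3/2}$ [3]. Divide the cloud into cells of length $\varepsilon\ell$. Since $\sqrt P$ is the norm of $\sum_jb_j$ acting on the ground state, $\sqrt P\le\sum\sqrt{P_{\rm cell}}$.

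By Result 1, a cell in which $0<n_f<1$ contributes $o(\ell^{3/4})$ to this sum. The few cells containing a domain boundary contribute $O((\varepsilon\ell)^{3/4})$, and $\varepsilon$ is arbitrary. The region covered by a partly filled Fermi band therefore drops out of the leading term of $P$, just as a Mott plateau does.

The two local chemical potentials differ by a constant. For $N_f>N_b$, convexity of the energy and its symmetry between the species then give $n_f\ge n_b$ everywhere. Unless the fermions form a band insulator, they cover the whole bosonic cloud and $P=o(\ell^{3/2})$. For $N_f<N_b$, fermion-free wings can survive. The comparison then involves correlation amplitudes, which we have not computed.

In summary, fermions reduce the coherence of hard-core bosons of equal hopping at every partial filling and every nonzero coupling. Neither a Mott domain, heating, nor a higher band is required. In this regime the coherence of a long chain is greatest at $U_{bf}=0$, where the Gaussian density-coupling model predicts a minimum. At weak coupling, Eq. (16) gives the boundary between enhancement and reduction for all hopping ratios. These results concern the large-size behavior at zero temperature. In small trapped clouds they compete with the density redistribution of Ref. [10], so a ring or flat-bottomed trap would give the cleanest test.

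---

[1] M. Greiner *et al.*, Nature **415**, 39 (2002).

[2] F. Gerbier *et al.*, Phys. Rev. Lett. **95**, 050404 (2005).

[3] A. Lenard, J. Math. Phys. **5**, 930 (1964); M. Rigol and A. Muramatsu, Phys. Rev. A **70**, 031603(R) (2004); **72**, 013604 (2005).

[4] K. Günter *et al.*, Phys. Rev. Lett. **96**, 180402 (2006); S. Ospelkaus *et al.*, *ibid.* **96**, 180403 (2006).

[5] T. Best *et al.*, Phys. Rev. Lett. **102**, 030408 (2009).

[6] D.-S. Lühmann, K. Bongs, K. Sengstock, and D. Pfannkuche, arXiv:0711.2975; R. M. Lutchyn, S. Tewari, and S. Das Sarma, arXiv:0812.0815.

[7] M. Cramer, arXiv:1009.4737; M. Snoek, I. Titvinidze, I. Bloch, and W. Hofstetter, arXiv:1010.5333.

[8] G. Refael and E. Demler, arXiv:0712.1828.

[9] L. Pollet, C. Kollath, U. Schollwöck, and M. Troyer, Phys. Rev. A **77**, 023608 (2008).

[10] C. N. Varney, V. G. Rousseau, and R. T. Scalettar, Phys. Rev. A **77**, 041608(R) (2008).

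[11] M. A. Cazalilla and A. F. Ho, Phys. Rev. Lett. **91**, 150403 (2003); L. Mathey *et al.*, *ibid.* **93**, 120404 (2004).

[12] E. Orignac, M. Tsuchiizu, and Y. Suzumura, arXiv:1004.1592, Eqs. (3), (4), (25), (44), and (57).

[13] *Enhancement of boson superfluidity in a one-dimensional Bose-Fermi mixture*, arXiv:2102.07101.

[14] H. Frahm and G. Palacios, Phys. Rev. A **72**, 061604(R) (2005); A. Imambekov and E. Demler, *ibid.* **73**, 021602(R) (2006).

[15] S. Chen, J. Cao, and S.-J. Gu, arXiv:1011.5019; see also P. Sengupta and L. P. Pryadko, Phys. Rev. B **75**, 132507 (2007).

[16] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968); F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper, and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge University Press, 2005).

[17] F. Woynarovich, J. Phys. A **22**, 4243 (1989); H. Frahm and V. E. Korepin, Phys. Rev. B **42**, 10553 (1990); **43**, 5653 (1991).

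[18] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993); J. M. P. Carmelo and P. D. Sacramento, arXiv:1807.11717.

[19] M. D. Girardeau and A. Minguzzi, Phys. Rev. Lett. **99**, 230402 (2007); X. Cai, L. Guan, S. Chen, Y. Hao, and Y. Wang, arXiv:0909.5523.

[20] K. Penc and J. Sólyom, Phys. Rev. B **47**, 6273 (1993).

[21] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).

[22] A. Kamenev and L. I. Glazman, Phys. Rev. A **80**, 011603(R) (2009).
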